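# A short variational proof of Drouot's theorem on rapidly oscillating potentials in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drouot proved that a planar Schrödinger operator with a rapidly oscillating, compactly supported potential of mean zero has a unique bound state, with exponentially small energy. We give an elementary proof. An explicit substitution places the quadratic form between two rank-one perturbations of the free form, and these are solved by the Cauchy–Schwarz inequality. Existence, uniqueness and the asymptotics all follow from this comparison. The proof also gives the optimal order of the remainder.

## 1. The result

Let $B=\{x\in\mathbb R^2:|x|<L\}$. For $k\in\mathbb Z^2\setminus\{0\}$, let $W_k\in C^3(\mathbb R^2)$ be supported in $B$, with $W_{-k}=\overline{W_k}$. Assume that the $W_k$ are not all zero and that

$$
\sum_{k\ne0}m_k<\infty,\qquad m_k:=\max_{|\alpha|\le3}|k|^{-|\alpha|}\|\partial^\alpha W_k\|_\infty. \tag{1}
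$$

Set $W(x,y)=\sum_{k\neq0}W_k(x)e^{ik\cdot y}$. Every nonzero real $W\in C_0^\infty(\mathbb R^2\times\mathbb T^2)$ with mean zero in $y$ has this form. Define

$$
V(x)=W(x,x/\varepsilon),\qquad H=-\Delta+V\ \text{ on }L^2(\mathbb R^2),\qquad
A=\int_{\mathbb R^2}\sum_{k\ne0}\frac{|W_k(x)|^2}{|k|^2}\,dx>0 .
$$

**Theorem.** *For all sufficiently small $\varepsilon>0$, the operator $H$ has exactly one eigenvalue $E$ in $(-\infty,0]$. It is simple, and*

$$
E=-\exp\left(-\frac{4\pi}{\varepsilon^2A+O(\varepsilon^3)}\right). \tag{2}
$$

Bounded, compactly supported real potentials never produce positive eigenvalues [RS, Theorem XIII.58]. So $E$ is in fact the only eigenvalue of $H$.

### Previous results

Drouot [D1, Theorem 1] proved that $H$ has a unique negative eigenvalue, given by (2) with remainder $o(\varepsilon^2)$. This settled a conjecture of Duchêne, Vukićević and Weinstein [DVW]. He states the theorem for smooth $W$, and remarks that his proof works under (1) together with

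$$
\sum_{k\ne n}|k-n|^{-5/2}\|W_k\|_{C^3}\|W_n\|_{C^3}<\infty .
$$

His is the only proof I know; all comparisons here refer to its September 2016 arXiv version. It uses the expansion of the Hankel kernel, two regularized Fredholm determinants, a Neumann series controlled in negative Sobolev norms, a normal families argument, and a separate continuity estimate for uniqueness.

The one-dimensional problem is treated in [BG, DVW, DR], and odd dimensions in [D2]. The planar weak coupling theorem of Simon [S], and its extensions [G, BSW], concern perturbations multiplied by a small constant. They do not apply directly to $V$, whose amplitude does not tend to zero.

### What is new

The main contribution is the proof in Sections 2–4. It uses no resolvent, Birman–Schwinger operator, determinant, special function or complex analysis, and it invokes no weak coupling theorem.

The proof also improves the remainder to $O(\varepsilon^3)$, removes the double sum condition, and excludes a zero eigenvalue. Section 5, which is not needed for the Theorem, determines $E$ up to a bounded factor for smooth $W$. It shows that $O(\varepsilon^3)$ is optimal.

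The ingredients have precedents. The substitution $u=hv$ is Jacobi's classical ground state substitution. Taking $h$ to be a two-scale corrector is familiar in homogenization, and Duchêne and Raymond [DR] use it for oscillating potentials on the line. The rank-one model with a momentum cutoff is essentially Cooper's [C]. A different variational approach to weak coupling, for radial problems, is due to Frank, Morozov and Vugalter [FMV].

### Notation and standard facts

Constants, written $C$ or implicit in $O(\cdot)$, depend only on $W$ and $L$. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^2)$, and $\hat v(\xi)=\frac1{2\pi}\int e^{-ix\cdot\xi}v(x)\,dx$. For $t\ge0$ and $v\in H^1=H^1(\mathbb R^2)$, put

$$
N_t(v)=\|\nabla v\|^2+t\|v\|^2,\qquad Q_t(v)=N_t(v)+\int V|v|^2 .
$$

From now on $E:=\inf\sigma(H)$. The proof uses two textbook facts, valid for any bounded, compactly supported real potential [RS, Sections XIII.1 and XIII.4].

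* **Variational principle.** $Q_t\ge0$ on $H^1$ if and only if $E\ge-t$.
* **Weyl's theorem.** The essential spectrum of $H$ is $[0,\infty)$. In particular, $E$ is an eigenvalue if $E<0$.

## 2. Making the potential small

**Lemma 1.** *There is a real $h\in C^2(\mathbb R^2)$, equal to $1$ outside $B$, such that $h$ and $U:=h(Vh-\Delta h)$ satisfy*

$$
\|h-1\|_\infty+\|U\|_\infty=O(\varepsilon^2),\qquad g:=-\int U=\varepsilon^2A+O(\varepsilon^3).
$$

*Proof.* We take $h=1+\phi$, where $\phi$ approximately solves $\Delta\phi=V$. Let $e_k(x)=e^{ik\cdot x/\varepsilon}$ and $T_k=2i\varepsilon|k|^{-2}\,k\cdot\nabla$, so that

$$
\Delta(ae_k)=\big(\Delta a-\varepsilon^{-2}|k|^2(1-T_k)a\big)e_k .
$$

Define

$$
\phi=\sum_k a_ke_k,\qquad a_k=-\frac{\varepsilon^2}{|k|^2}(1+T_k)W_k .
$$

We have $a_{-k}=\overline{a_k}$, and $|\partial^\alpha a_k|\le C\varepsilon^2|k|^{|\alpha|-2}m_k$ for $|\alpha|\le2$. Hence the series converges in $C^2$ to a real function $\phi=O(\varepsilon^2)$. Since $|T_k^2W_k|\le C\varepsilon^2m_k$, we also have

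$$
V-\Delta\phi=\sum_k\big(T_k^2W_k-\Delta a_k\big)e_k=O(\varepsilon^2),
$$

uniformly in $x$. Therefore $U=(1+\phi)(V-\Delta\phi+V\phi)$ is $O(\varepsilon^2)$ and vanishes outside $B$. As $\int\Delta\phi=0$,

$$
\int U=\int V+\int V\phi+O(\varepsilon^4). \tag{3}
$$

Three integrations by parts give $|\int W_ke_k|\le C\varepsilon^3m_k$, so $\int V=O(\varepsilon^3)$. Next, $V=\overline V$ and $|T_kW_k|\le C\varepsilon m_k$, so

$$
\int V\phi=-\varepsilon^2\sum_{k,n}\frac1{|k|^2}\int W_k\overline{W_n}\,e_{k-n}+O(\varepsilon^3).
$$

The terms of the double sum with $k=n$ add up to $A$. One integration by parts bounds each term with $k\ne n$ by

$$
C\varepsilon\, m_km_n\,\frac{|k|+|n|}{|k|^2|k-n|}\le 3C\varepsilon\, m_km_n ,
$$

where we used $|n|\le|k|+|k-n|$. By (1), these terms add up to $O(\varepsilon)$. ∎

## 3. The rank-one model

For $v\in H^1$, let $\ell(v)$ be the value at the origin of the low-frequency part of $v$:

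$$
\ell(v)=\frac1{2\pi}\int_{|\xi|<1}\hat v(\xi)\,d\xi .
$$

**Lemma 2.** *For all $v\in H^1$,*

$$
\|v-\ell(v)\|_{L^2(B)}\le C\|\nabla v\|. \tag{4}
$$

*For all $t>0$,*

$$
\max_{0\ne v\in H^1}\frac{|\ell(v)|^2}{N_t(v)}=G(t):=\frac1{4\pi}\log\Big(1+\frac1t\Big). \tag{5}
$$

*Proof.* Define $v_0$ by $\hat v_0=\mathbf 1_{|\xi|<1}\hat v$. Plancherel's theorem gives $\|v-v_0\|\le\|\nabla v\|$. Since $|e^{ix\cdot\xi}-1|\le|x||\xi|$,

$$
|v_0(x)-\ell(v)|\le\frac{|x|}{2\pi}\int_{|\xi|<1}|\xi||\hat v(\xi)|\,d\xi\le|x|\,\|\nabla v\| .
$$

This proves (4). By Cauchy–Schwarz,

$$
|\ell(v)|^2\le\frac1{4\pi^2}\int_{|\xi|<1}\frac{d\xi}{|\xi|^2+t}\ \int(|\xi|^2+t)|\hat v|^2\,d\xi=G(t)N_t(v),
$$

with equality for $\hat v=\mathbf 1_{|\xi|<1}(|\xi|^2+t)^{-1}$. ∎

## 4. Proof of the Theorem

**The comparison.** For small $\varepsilon$ we have $h\ge\frac12$, so $v\mapsto hv$ is a bijection of $H^1$. The identity $|\nabla(hv)|^2=h^2|\nabla v|^2+\nabla h\cdot\nabla(h|v|^2)$ and an integration by parts give

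$$
Q_t(hv)=\int h^2\big(|\nabla v|^2+t|v|^2\big)+\int_BU|v|^2 .
$$

Write $\ell=\ell(v)$. We replace $h^2$ by $1$ in the first integral, and $|v|^2$ by $|\ell|^2$ in the second. Since $\big||v|^2-|\ell|^2\big|\le|v-\ell|^2+2|\ell||v-\ell|$, Lemma 1 and (4) give

$$
\big|Q_t(hv)-N_t(v)+g|\ell|^2\big|\le C\varepsilon^2\big(N_t(v)+|\ell|\,\|v-\ell\|_{L^2(B)}\big). \tag{6}
$$

Now use (4) again, together with $2\varepsilon|\ell|\|\nabla v\|\le\|\nabla v\|^2+\varepsilon^2|\ell|^2$ and $\varepsilon^2\le Cg$. The right side of (6) is then at most $\delta\,(N_t(v)+g|\ell|^2)$, with $\delta=C\varepsilon$. Thus, for all $t\ge0$ and $v\in H^1$,

$$
(1-\delta)N_t(v)-(1+\delta)g|\ell(v)|^2\ \le\ Q_t(hv)\ \le\ (1+\delta)N_t(v)-(1-\delta)g|\ell(v)|^2 . \tag{7}
$$

Take $\varepsilon$ so small that $\delta\le\frac12$, and put $\kappa=\frac{1+\delta}{1-\delta}=1+O(\varepsilon)$.

**Existence and asymptotics.** Let $t>0$.

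* If $gG(t)>\kappa$, the right side of (7) is negative at a maximizer in (5). Hence $E<-t$.
* If $gG(t)\le\kappa^{-1}$, the left side of (7) is nonnegative for every $v$, by (5). Hence $E\ge-t$.

The function $G$ is a decreasing bijection of $(0,\infty)$ onto itself. It follows that $E<0$, so $E$ is an eigenvalue, and that $\kappa^{-1}\le gG(|E|)\le\kappa$. Therefore

$$
\log\Big(1+\frac1{|E|}\Big)=\frac{4\pi}{\varepsilon^2A}\,\big(1+O(\varepsilon)\big).
$$

In particular $E\to0$, so the left side equals $\log(1/|E|)+o(1)$. This proves (2).

**Uniqueness and simplicity.** If $0\neq v\in H^1$ and $\ell(v)=0$, then (7) gives

$$
Q_0(hv)\ge\tfrac12\|\nabla v\|^2>0 . \tag{8}
$$

So $Q_0$ is strictly positive on the nonzero elements of a subspace of codimension one in $H^1$. Two orthogonal eigenfunctions with eigenvalues $\le0$ would span a two-dimensional space on which $Q_0\le0$. That space would meet the subspace nontrivially, which is impossible. ∎

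## 5. Complement: the remainder is optimal

The estimate (6) also yields the next term. The corresponding $\varepsilon^3$ correction to the effective potential was found in odd dimensions in [D2]; see also [DR].

**Proposition.** *If $W$ is smooth, then*

$$
\log\frac1{|E|}=\frac{4\pi}{\varepsilon^2A+\varepsilon^3A_1}+O(1),\qquad
A_1=\sum_{k\ne0}\frac{2i}{|k|^4}\int\overline{W_k}\;k\cdot\nabla W_k\in\mathbb R .
$$

*Proof.* Every $C^j$ norm of $W_k$ now decays faster than any power of $|k|$. Repeated integration by parts shows that $\int V=O(\varepsilon^4)$. It also shows that the terms with $k\ne n$ in $\int V\phi=\sum_{k,n}\int a_k\overline{W_n}e_{k-n}$ add up to $O(\varepsilon^4)$. By (3),

$$
g=\varepsilon^2A+\varepsilon^3A_1+O(\varepsilon^4).
$$

Put $t=|E|$ and $\gamma=1/G(t)$. By Section 4, $\gamma=O(\varepsilon^2)$ and $\log(1/|E|)=4\pi/\gamma+o(1)$. It therefore suffices to prove that $\gamma=g+O(\varepsilon^4)$.

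Define $\psi$ by $\hat\psi=\frac\gamma{2\pi}\mathbf 1_{|\xi|<1}(|\xi|^2+t)^{-1}$. Then $\ell(\psi)=\psi(0)=1$, $N_t(\psi)=\gamma$, and

$$
|\psi(x)-1|\le\frac{\gamma|x|}{4\pi^2}\int_{|\xi|<1}\frac{d\xi}{|\xi|}\le\gamma|x| .
$$

Any $v\in H^1$ with $\ell(v)=1$ can be written as $v=\psi+w$ with $\ell(w)=0$. The cross term in $N_t(\psi+w)$ is $2\gamma\operatorname{Re}\ell(w)=0$, so $N_t(v)=\gamma+N_t(w)$. Applying (4) to $w$ gives $\|v-1\|_{L^2(B)}\le C(\varepsilon^2+N_t(w)^{1/2})$. For small $\varepsilon$, (6) now yields

$$
\big|Q_t(hv)-(\gamma-g)-N_t(w)\big|\le C\varepsilon^2\big(\varepsilon^2+N_t(w)+N_t(w)^{1/2}\big)\le N_t(w)+C'\varepsilon^4 .
$$

First take $w=0$. Since $Q_t\ge0$, we get $\gamma-g\ge-C'\varepsilon^4$. Then take $hv$ to be the eigenfunction, which by (8) can be normalized so that $\ell(v)=1$. Since $Q_t(hv)=0$, we get $\gamma-g\le C'\varepsilon^4$. ∎

For example, let $W(x,y)=2b(x)\cos(x_1+y_1)$, with $b\in C_0^\infty(B)$ real and nonzero. Then $A=2\int b^2$ and $A_1=-2A\ne0$. Hence $O(\varepsilon^3)$ in (2) cannot be replaced by $o(\varepsilon^3)$.
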